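\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[The Non-triviality of the Grope Filtration]{A Short Proof of the Non-triviality of the Grope Filtration of the Knot Concordance Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainresult}{Theorem~\ref{mainresult}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\del}{\partial}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\BG}{\mathcal{BG}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{abstract}
Horn proved that each quotient $\G_n/\G_{n.5}$, $n\geq 2$, of the Grope filtration of the knot concordance group has infinite rank. We give a short proof with explicit examples, built by repeatedly infecting the connected sum of two figure-eight knots. The corresponding theorem for string links follows.
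\end{abstract}

\maketitle

\section{Introduction}

Knots, concordances and gropes are smooth throughout. Two oriented knots in $S^3$ are \emph{concordant} when they cobound an annulus in $S^3\times[0,1]$. Connected sum makes the concordance classes into an abelian group $\C$, in which the inverse of $K$ is its reversed mirror image $-K$.

Cochran, Orr and Teichner~\cite{COT03} filtered $\C$ in two ways, both indexed by half-integers $h$. The subgroup $\G_h$ consists of the knots that bound a Grope of height $h$ in $D^4$. The subgroup $\F_h$ consists of the $(h)$-solvable knots, and it contains $\G_{h+2}$. Cochran and Teichner~\cite{CT07} found elements of infinite order at every level of both filtrations, and Cochran, Harvey and Leidy~\cite{CHL09} showed that $\F_n/\F_{n.5}$ has infinite rank. Building on these papers, Horn~\cite{Ho10} obtained the theorem that we reprove here.

\begin{mainresult}
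The group $\G_n/\G_{n.5}$ has infinite rank for each integer $n\geq2$.
\end{mainresult}

Let $E$ be the figure-eight knot, and let $\eta$ be a crossing circle at an unknotting crossing of $E$. Write $P(L)$ for the result of infecting $E\#E$ along $\eta$ by a knot $L$. We show that, for arbitrary knots $L_i$ and signs $\epsilon_i$,
\begin{equation}\label{identity}
\#_i\,\epsilon_iP^n(L_i)\in\F_{n.5}\quad\Longrightarrow\quad\sum_i\epsilon_i\,\rho_0(L_i)=0,
\end{equation}
where $\rho_0$ is the average of the Levine--Tristram signatures. Two properties of $(E,\eta)$ account for this. First, every $\rho$-invariant of zero surgery on $E$ over a torsion-free group is zero (Lemma~\ref{vanish}). Second, no copy of $\eta$ can die in the relevant solvable group, because its death would make $t-3+t^{-1}$ a unit in a group ring (Lemma~\ref{survive}). The theorem follows on applying~\eqref{identity} to a family of genus one knots.

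In earlier proofs the seed knots contribute error terms, which must be controlled. Horn uses the inductive construction of $4$-manifolds in~\cite[Proposition 8.2]{CHL09}, which rests on higher-order Blanchfield forms, and then a case analysis of first-order signatures. Cha's proof for the solvable filtration~\cite{Ch14}, and the later treatments of gropes in~\cite{Ki16,CK16}, use higher-order Blanchfield forms together with the Cheeger--Gromov bound and signatures over amenable groups with torsion. Davis~\cite{Da11} obtains explicit families for the solvable filtration from first-order signatures. None of these tools is needed below, and neither are the surgery descriptions of the infecting knots in~\cite{CT07,Ho10}. Beyond classical topology, we quote only the general facts from~\cite{COT03,COT04} stated in Section~\ref{definitions}.

Several ingredients are borrowed. The two propositions of Section~\ref{highgropes} are known: the first is a case of~\cite[Theorem 8.13]{COT03}, and the second is a case of a result of Cochran, Harvey and Powell~\cite[Section 5]{CHP17}. We derive both from one lemma, proved by the dual torus trick of~\cite[Theorem 8.13]{COT03}. The cobordism in Section~\ref{invariants} and the induction along the derived series come from~\cite{COT04,CHL09}. Lemma~\ref{survive} is an instance of the principle that a curve with non-zero Blanchfield self-pairing survives~\cite{CHL09,Ch14,CK24}. The figure-eight knot appears in the seeds of~\cite{COT03,CHL11,Ja15}, and Cochran, Harvey and Leidy used amphichirality to make first-order signatures vanish. Section~\ref{calculation} is a variant of~\cite[Proposition 2.6]{COT04}. Our contribution is to remove the error terms of all orders at once, and to prove survival by attaching a single $2$-handle.

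\begin{rem}
As in~\cite{Ho10}, the examples bound smooth Gropes and remain independent modulo topologically $(n.5)$-solvable knots. Horn's theorem on string links is recovered in Section~\ref{stringlinks}.
\end{rem}

\section{Definitions}\label{definitions}

We write $M_K$ for zero surgery on a knot $K$, and $\pi^{(k)}$ for the derived series of a group $\pi$. The \textbf{rational derived series} is given by $\pi_r^{(0)}=\pi$ and
\[
\pi_r^{(k+1)}=\ker\big(\pi_r^{(k)}\to H_1(\pi_r^{(k)};\Q)\big).
\]
Its terms are normal in $\pi$, its successive quotients are torsion-free abelian, and $\pi^{(k)}\subset\pi_r^{(k)}$.

Surfaces are compact, connected and oriented. \textbf{Basis curves} on a surface of genus $g$ are simple closed curves $a_1,b_1,\dots,a_g,b_g$ which are disjoint except that $a_i$ crosses $b_i$ once. Their complement is connected.

\begin{defn}
A \textbf{grope} of height $1$ is a surface with one boundary component, called the first stage. The \textbf{tips} of a grope of integer height $h$ are basis curves for the surfaces of its $h$-th stage. Attaching a surface with one boundary component along every tip gives a grope of height $h+1$. A grope of height $h.5$ is a first stage with gropes of height $h$ attached to its curves $a_i$, and gropes of height $h-1$ attached to its curves $b_i$.
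\end{defn}

In $D^4$, a surface $S$ attached along a basis curve $c$ of a surface $\Sigma$ is understood to leave $\Sigma$ in a normal direction, with opposite directions used at $a_i\cap b_i$. For immersed $S$, let $e(S)$ be the Euler number of its normal bundle relative to the normal field of $c$ in $\Sigma$. We call $S$ \textbf{framed} if $e(S)=0$. A local kink changes $e(S)$ by $\pm2$ and adds a self-intersection. A boundary twist near $c$ changes $e(S)$ by $\pm1$ and adds an intersection with $\Sigma$~\cite[Section 1.3]{FQ90}.

A \textbf{Grope} is a grope embedded in $D^4$, meeting $S^3$ exactly in its boundary knot, all of whose attached surfaces are framed. Equivalently, it has a neighborhood which is the product of an interval with its standard neighborhood in $\R^3$. In particular it has a disjoint parallel copy.

\begin{defn}[\cite{COT03}]
A knot $K$ is \textbf{$(n.5)$-solvable} if $M_K$ bounds a compact connected spin $4$-manifold $V$, called an \textbf{$(n.5)$-solution}, with the following properties.
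\begin{enumerate}
\item The map $H_1(M_K)\to H_1(V)$ is an isomorphism.
\item There are classes $\ell_1,d_1,\dots,\ell_g,d_g\in H_2\big(V;\Z[\pi_1(V)/\pi_1(V)^{(n)}]\big)$, where $2g=b_2(V)$, whose equivariant intersection numbers satisfy $\lambda(\ell_i,\ell_j)=0$ and $\lambda(\ell_i,d_j)=\delta_{ij}$.
\item The $\ell_i$ lift to the $\pi_1(V)^{(n+1)}$-cover, with vanishing equivariant intersection and self-intersection numbers there.
\end{enumerate}
\end{defn}

We allow $V$ to be a topological manifold. The intersection matrix of the classes in (2) has the form $\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$, so it is invertible over the group ring. By~\cite[Theorem 8.11]{COT03},
\begin{equation}\label{inclusion}
\G_{n+2.5}\subset\F_{n.5}.
\end{equation}

Let $R$ and $L$ be knots, and let $c\subset S^3-R$ be a curve that is unknotted in $S^3$. The \textbf{infection} $R(c,L)$ is the untwisted satellite of $L$ with pattern $R\subset S^3-c$. Its exterior is obtained from that of $R$ by replacing a neighborhood of $c$ with the exterior of $L$, so that meridians and longitudes are exchanged. If $c$ is a meridian of $R$, then $R(c,L)=R\#L$.

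A group $\Gamma$ is \textbf{PTFA} if it has a finite normal series with torsion-free abelian quotients. Examples are the groups $\pi/\pi_r^{(k)}$. The ring $\Q\Gamma$ then embeds in a skew field of fractions $\K$~\cite[Proposition 2.5]{COT03}. We use right modules, so that $\lambda(xa,yb)=\bar a\,\lambda(x,y)\,b$. The following is~\cite[Propositions 2.9 and 2.11]{COT03}.
\begin{itemize}
\item[(A)] If $Y$ is a compact connected manifold with $b_1(Y)=1$, and $\pi_1(Y)\to\Gamma$ is a non-trivial homomorphism to a PTFA group, then $H_0(Y;\K)=H_1(Y;\K)=0$.
\end{itemize}
When $Y=M_K$, duality then gives $H_*(M_K;\K)=0$.

Finally, let $\rho(M,\phi)\in\R$ be the von Neumann $\rho$-invariant of a closed oriented $3$-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to\Gamma$. Let $\rho_0(L)$ be the integral of the Levine--Tristram signature function of $L$ over the unit circle, normalized to have length one. We need four properties; see~\cite[Theorem 4.2 and Section 5]{COT03} and~\cite[Section 2 and Proposition 5.1]{COT04}.
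\begin{itemize}
\item[(R1)] For fixed $M$, the number $\rho(M,\phi)$ depends only on $\ker\phi$. Also $\rho(-M,\phi)=-\rho(M,\phi)$.
\item[(R2)] If $\phi$ has infinite cyclic image, then $\rho(M_L,\phi)=\rho_0(L)$.
\item[(R3)] Let $Z$ be a compact oriented $4$-manifold, and let $\phi\colon\pi_1(Z)\to\Gamma$ with $\Gamma$ PTFA. The $\rho$-invariants of the components of $\del Z$ add up to $\sigma^{(2)}_\Gamma(Z)-\sigma(Z)$. This is zero if the intersection forms on $H_2(Z;\K)$ and $H_2(Z;\Q)$ both vanish.
\item[(R4)] If $\Gamma$ is PTFA, $\Gamma^{(n+1)}=1$, and $\phi\colon\pi_1(M_K)\to\Gamma$ extends over an $(n.5)$-solution, then $\rho(M_K,\phi)=0$.
\end{itemize}

\section{Knots Bounding Gropes of Height $n+2$}\label{highgropes}

We build Gropes one stage at a time. The next lemma says that the new surfaces need only avoid the first stage.

\begin{lem}\label{raise}
Let $K$ bound a Grope of integer height $h\geq1$. Suppose that a framed immersed surface can be attached along each tip, with interior disjoint from the first stage. Then $K\in\G_{h+1}$.
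\end{lem}

\begin{proof}
Put the new surfaces in general position. There are then finitely many double points, away from the basis curves. At each of them a new surface meets a surface, old or new, other than the first stage.

Let $\Sigma$ be any surface other than the first stage. It is attached along a basis curve $a$ of some surface $\Sigma'$. Let $b$ be the basis curve crossing $a$, and let $b'\subset\Sigma'$ be a parallel copy of $b$ that misses the double points. The normal circles of $\Sigma'$ of a small radius over $b'$ form an embedded torus, which we call \emph{dual} to $\Sigma$. The curve $b'$ meets $a$ once and misses the other basis curves. So the torus meets $\Sigma$ transversely in one point and misses every other surface. Dual tori with distinct small radii are disjoint. Like every closed oriented surface embedded in $D^4$, they have normal Euler number zero.

At each double point $q$, name the two sheets $S$ and $\Sigma$, with $S$ on a new surface. Choose a torus $T_q$ dual to $\Sigma$, using a different radius for each $q$. Join $q$ to the point $T_q\cap\Sigma$ by an arc in $\Sigma$. Since basis curves do not separate, these arcs can be chosen disjoint from each other and from the attaching curves. Remove a small disc about $q$ from $S$, and a small disc about $T_q\cap\Sigma$ from $T_q$. Connect the two resulting circles by a thin tube, made of the normal circles of $\Sigma$ over the arc.

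This removes every double point and creates no others. The old surfaces are unchanged. Each new surface has been summed with tori of Euler number zero, so it is still framed. The result is a Grope of height $h+1$.
\end{proof}

\subsection{The infecting knots $J_p$}

For an odd prime $p$, let $J_p$ be the boundary of a plumbing $F$ of two unknotted twisted bands, whose cores $a,b$ have Seifert matrix
\[
\begin{pmatrix}2&1\\0&2p\end{pmatrix}.
\]

\begin{prop}\label{basecase}
Each $J_p$ lies in $\G_2$.
\end{prop}

\begin{proof}
Place $F$ in the boundary of a smaller concentric ball $B\subset D^4$, and join $\del F$ radially to $J_p\subset S^3$. This is the first stage. Push $a$ and $b$ off $F$ to opposite sides within $\del B$, and cap the push-offs with surfaces properly embedded in $B$. We obtain surfaces attached along $a$ and $b$ whose interiors miss the first stage. Up to sign, their Euler numbers are the self-linking numbers $2$ and $2p$. These are even, so adding kinks makes both surfaces framed. Now apply Lemma~\ref{raise}.
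\end{proof}

\subsection{The seed knot $R$ and the infection curve}\label{seeds}

The figure-eight knot $E$ is unknotted by one crossing change. Let $\eta$ be the corresponding crossing circle. Thus $\eta$ bounds a disc meeting $E$ in two points of opposite sign, and surgery on $\eta$ with one of the framings $\pm1$ turns $E$ into the unknot. Let $R=E\#E$, with the second summand tied in away from that disc. Since $E=-E$, the knot $R$ is slice. Define
\[
P(L)=R(\eta,L)=E(\eta,L)\,\#\,E.
\]

\subsection{Raising the height}

\begin{prop}\label{step}
If $h\geq2$ is an integer and $L\in\G_h$, then $P(L)\in\G_{h+1}$.
\end{prop}

\begin{proof}
Let $G$ be a Grope of height $h$ bounded by $L$, with first stage $F$, and let $G'$ be a nearby parallel copy. Choose a tubular neighborhood $N=F\times D^2$ in which the two first stages are $F\times\{0\}$ and $F\times\{x\}$. We may assume that the higher stages meet $N$ only over the basis curves of $F$. Since $h\geq2$, we may also assume that all tips lie outside $N$. The product structure gives $L$ the zero framing, because the two first stages are disjoint.

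Cut $F$ along an arc $I$ into a small disc $D$ and a surface $F_1$ containing the basis curves. Place $R$ in the boundary of the $4$-ball $D\times D^2$, so that $\del D\times D^2$ is the exterior of $\eta$ and $R$ meets $I\times D^2$ in the two strands $I\times\{0,x\}$. Let $\Delta\subset D\times D^2$ be a slice disc for $R$. Then
\[
F^*=\Delta\cup\big(F_1\times\{0,x\}\big)
\]
is a connected oriented surface bounded by $P(L)$, and the two copies of $F_1$ in it are oppositely oriented. Together with the higher stages of $G$ and $G'$, it forms a Grope of height $h$.

The first homology of the exterior of $N$ is generated by the boundary of a fiber $D^2$ over a point of $F_1$. This fiber meets $F^*$ in two points of opposite sign, so its boundary is null-homologous in $D^4-F^*$. Hence every tip is null-homologous in $D^4-F^*$, and we can attach to it an immersed surface that misses $F^*$. Boundary twists make these surfaces framed. The twists take place near the tips, so the surfaces still miss $F^*$. Lemma~\ref{raise} completes the proof.
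\end{proof}

Set $K^n_p=P^n(J_p)$. By the two propositions, $K^n_p\in\G_{n+2}$ for all $n\geq0$.

\section{Algebraic Invariants}\label{invariants}

\begin{thm}\label{mainresult}
Let $n\geq0$. The knots $K^n_p\in\G_{n+2}$, for $p$ an odd prime, are linearly independent modulo $\F_{n.5}$. In particular, $\G_{n+2}/\G_{n+2.5}$ has infinite rank.
\end{thm}

\begin{proof}
If a finite sum $\#_p\,a_pK^n_p$ is $(n.5)$-solvable, then $\sum_pa_p\,\rho_0(J_p)=0$ by Proposition~\ref{obstruction} below. By Lemma~\ref{indepsigs}, every $a_p$ is zero. The last assertion follows from~\eqref{inclusion}.
\end{proof}

\begin{prop}\label{obstruction}
Let $L_1,\dots,L_s$ be knots, and let $\epsilon_i=\pm1$. If $K=\#_i\,\epsilon_iP^n(L_i)$ is $(n.5)$-solvable, then $\sum_i\epsilon_i\,\rho_0(L_i)=0$.
\end{prop}

The rest of this section proves the proposition.

\subsection{Two properties of the figure-eight knot}

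\begin{lem}\label{vanish}
If $\phi\colon\pi_1(M_E)\to\Gamma$ is a homomorphism to a torsion-free group, then $\rho(M_E,\phi)=0$.
\end{lem}

\begin{proof}
The manifold $M_E$ is the torus bundle with monodromy $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so its fundamental group is $\Z^2\rtimes_A\Z$. Let $H=\ker\phi$. The subgroup $H\cap\Z^2$ is $A$-invariant, and it is a direct summand of $\Z^2$ because $\Gamma$ is torsion-free. As $A$ has no rational eigenvector, $H\cap\Z^2$ is $\Z^2$ or $0$.

In the first case, $H$ is the whole group or the commutator subgroup $\Z^2$, again because $\Gamma$ is torsion-free. In the second case $H$ centralizes $\Z^2$. Since $A$ has infinite order, this forces $H\subset\Z^2$, so $H$ is trivial.

Thus $H$ is always characteristic. Since $E$ is amphichiral, $M_E$ has an orientation-reversing diffeomorphism, and this preserves $H$. By (R1), $\rho(M_E,\phi)=-\rho(M_E,\phi)$.
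\end{proof}

\begin{lem}\label{survive}
Let $W$ be a compact connected oriented $4$-manifold having $\pm M_E$ as a boundary component, and let $\phi\colon\pi_1(W)\to\Gamma$ with $\Gamma$ PTFA. Assume that
\begin{enumerate}
\item[(a)] the image of $\pi_1(M_E)$ in $\Gamma$ is infinite cyclic, and
\item[(b)] there are classes $e_1,\dots,e_r\in H_2(W;\Q\Gamma)$ whose intersection matrix is invertible over $\Q\Gamma$, and which span $H_2(W;\K)$ modulo the image of $H_2(\del W;\K)$.
\end{enumerate}
Then a lift of $\eta$ to the $\Gamma$-cover is non-zero in $H_1(W;\Q\Gamma)$.
\end{lem}

\begin{proof}
Attach a $2$-handle to $M_E\times[0,1]$ along $\eta\times\{1\}$, with the framing that unknots $E$. The new boundary component is $S^1\times S^2$. Fill it with $S^1\times D^3$ to obtain a $4$-manifold $X$ bounded by $M_E$. The curve $\eta$ bounds the core disc $C\subset X$ of the handle, and $H_1(M_E)\to H_1(X)$ is an isomorphism.

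Upside down, $X$ is $S^1\times D^3$ with one $2$-handle, whose attaching circle is null-homotopic since $H_1(X)=\Z$. So $X\simeq S^1\vee S^2$, and $\pi_1(X)$ is generated by the meridian $t$ of $E$. The module $H_2(X;\Z[t^{\pm1}])$ is free on a sphere $S$, made of the cocore of the original handle and a null-homotopy in $S^1\times D^3$. This sphere meets $C$ in exactly one point. By duality and the exact sequence of $(X,M_E)$, the element $\delta=\lambda(S,S)$ presents the Alexander module of $E$. Hence $\delta$ equals $t-3+t^{-1}$ up to a unit.

Let $W'=W\cup_{M_E}X$. By (a), $\phi$ extends over $W'$ and identifies $\langle t\rangle$ with a subgroup of $\Gamma$. By (A), $H_*(M_E;\K)=0$. The Mayer--Vietoris sequence and (b) now show that $H_2(W';\K)$ is spanned by the $e_j$, by $S$, and by classes from $\del W'$. Boundary classes pair trivially with all classes, and $\lambda(e_j,S)=0$.

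Suppose that a lift of $\eta$ bounds a rational $2$-chain in the $\Gamma$-cover of $W$. This chain and a lift of $C$ form a cycle. After multiplication by an element of $\pm\Gamma$, its class $z\in H_2(W';\Q\Gamma)$ satisfies $\lambda(S,z)=1$. The intersection matrix of the $e_j$ is invertible over $\Q\Gamma$, so we may subtract a $\Q\Gamma$-combination of them from $z$ to arrange also that $\lambda(e_j,z)=0$ for all $j$. Over $\K$, write
\[
z=Sa+\sum_je_ja_j+u,
\]
where $u$ comes from $\del W'$. Pairing with the $e_j$ shows that all $a_j$ vanish. Therefore
\[
\delta a=\lambda(S,z)=1\qquad\text{and}\qquad\lambda(z,z)=\bar a\,\lambda(S,z)=\bar a.
\]
But $\lambda(z,z)$ lies in $\Q\Gamma$. So $a$ is an inverse of $\delta$ in $\Q\Gamma$. Discarding the terms of $a$ outside $\langle t\rangle$ gives an inverse of $\delta$ in $\Q[t^{\pm1}]$, where $t-3+t^{-1}$ is not a unit. This is a contradiction.
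\end{proof}

\subsection{The cobordism $Z$}

We record the construction of $K=\#_i\,\epsilon_iP^n(L_i)$ in a rooted tree. Each vertex $v$ is labeled by a knot. Each vertex $v$ other than the root is also assigned a curve $c_v$ in the exterior of its parent's knot, and $K$ results from infecting along all the $c_v$, starting at the leaves.

The tree for $L_i$ is a single vertex labeled $L_i$. The tree for $P(L)=E(\eta,L)\#E$ has a root labeled $E$, with the tree for $L$ attached along $\eta$ and one more vertex labeled $E$ attached along a meridian. For a summand with $\epsilon_i=-1$, we reflect all knots and curves. To form the connected sum, we attach the roots of the other summands along disjoint meridians of the root of the first.

The \textbf{depth} of a vertex is the number of copies of $\eta$ on its path to the root. The vertices labeled $\epsilon_iL_i$ have depth $n$. All other vertices are labeled $\pm E$ and have depth less than $n$.

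Let $M_v$ be zero surgery on the knot at $v$, and let $\mu_v$ be the core of its surgery solid torus. This curve is isotopic to a meridian, so it normally generates $\pi_1(M_v)$. Form $Z$ from the disjoint union of the $M_v\times[0,1]$ as follows. For each vertex $v$ with parent $w$, glue the surgery solid torus in $M_v\times\{1\}$ to a neighborhood of $c_v$ in $M_w\times\{1\}$, using the identification that defines infection. In particular $\mu_v$ is identified with $c_v$. What remains of the manifolds $M_v\times\{1\}$ is $M_K$, so
\[
\del Z=M_K\sqcup\coprod_v-M_v.
\]
The group $H_1(Z)$ is generated by the $\mu_v$, subject to the relations $\mu_v=c_v$. It is therefore infinite cyclic, generated by the meridian of the root, and $H_1(M_K)\to H_1(Z)$ is an isomorphism.

\begin{lem}\label{boundary}
For every homomorphism from $\pi_1(Z)$ to a PTFA group, the map $\bigoplus_vH_2(M_v;\K)\to H_2(Z;\K)$ is onto. This includes the trivial group, for which $\K=\Q$.
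\end{lem}

\begin{proof}
By the Mayer--Vietoris sequence, it is enough to show that
\[
\bigoplus_{v\neq\mathrm{root}}H_1(\mu_v;\K)\longrightarrow\bigoplus_vH_1(M_v;\K)
\]
is injective. If $\mu_v$ has non-trivial image in the group, then $H_1(\mu_v;\K)=0$. Otherwise the coefficients are untwisted on all of $M_v$, and $H_1(\mu_v;\K)\to H_1(M_v;\K)$ is an isomorphism. Given a non-zero element on the left, choose a vertex $v$ in its support that is farthest from the root. The children of $v$ contribute nothing, so the image has non-zero component in $H_1(M_v;\K)$.
\end{proof}

\subsection{Proof of Proposition~\ref{obstruction}}

Let $V$ be an $(n.5)$-solution for $K$. Put $W=V\cup_{M_K}-Z$ and $\pi=\pi_1(W)$. Then $\del W=\coprod_vM_v$, and $H_1(W)\cong\Z$ is generated by the meridian of the root. We claim that for each vertex $v$ of depth $d$,
\begin{equation}\label{claim}
\mu_v\in\pi_r^{(d)}\qquad\text{and}\qquad\mu_v\notin\pi_r^{(d+1)}.
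\end{equation}
Since $\mu_v$ normally generates $\pi_1(M_v)$, this implies that $\pi_1(M_v)$ maps into $\pi_r^{(d)}$, and that its image in $\pi/\pi_r^{(d+1)}$ is infinite cyclic.

We prove~\eqref{claim} by moving outward from the root. It holds at the root, and it passes from a vertex to any child attached along a meridian. Now suppose that it holds at a vertex $v$ of depth $d<n$ with a child attached along $\eta\subset M_v=\pm M_E$. Since $\eta$ is null-homologous in $M_v$, it lies in $\pi_r^{(d+1)}$. We must show that it does not lie in $\pi_r^{(d+2)}$.

We apply Lemma~\ref{survive} with $\Gamma=\pi/\pi_r^{(d+1)}$. Hypothesis (a) holds by induction. To check (b), note that $\pi_1(M_K)$ maps non-trivially to $\Gamma$, because it maps onto $H_1(W)$. By (A), we have $H_*(M_K;\K)=0$ and $H_0(V;\K)=H_1(V;\K)=0$. Duality gives $H_3(V;\K)=H_4(V;\K)=0$. Also $b_3(V)=\dim H_1(V,M_K;\Q)=0$. Hence
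\[
\dim_\K H_2(V;\K)=\chi(V)=b_2(V).
\]
Since $d+1\leq n$, the group $\pi_1(V)^{(n)}$ dies in $\Gamma$. So the $\ell_i$ and $d_i$ give $b_2(V)$ classes in $H_2(V;\Q\Gamma)$ with invertible intersection matrix. They are linearly independent over $\K$, and therefore form a basis of $H_2(V;\K)$. Finally,
\[
H_2(W;\K)=H_2(V;\K)\oplus H_2(Z;\K),
\]
and the second summand comes from $\del W$ by Lemma~\ref{boundary}. This proves (b).

Thus $\eta$ is non-zero in $H_1(W;\Q\Gamma)=H_1(\pi_r^{(d+1)};\Q)$. This says exactly that $\eta\notin\pi_r^{(d+2)}$, and~\eqref{claim} follows.

Now let $\phi\colon\pi\to\pi/\pi_r^{(n+1)}$ be the projection, and use the same letter for its restrictions. By Lemma~\ref{boundary}, the twisted and untwisted intersection forms of $Z$ vanish. So (R4) and (R3) give
\[
0=\rho(M_K,\phi)=\sum_v\rho(M_v,\phi).
\]
The vertices of depth less than $n$ contribute zero, by Lemma~\ref{vanish}. At the vertex labeled $\epsilon_iL_i$, the image of $\phi$ is infinite cyclic by~\eqref{claim}, so this vertex contributes $\epsilon_i\,\rho_0(L_i)$ by (R1) and (R2). Therefore $\sum_i\epsilon_i\,\rho_0(L_i)=0$. \qed

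\section{String links}\label{stringlinks}

Let $\G^m_h$ be the group of concordance classes of $m$-component string links whose closures bound $m$ disjoint Gropes of height $h$. Let $\BG^m_h$ be its subgroup of boundary string links. The second theorem of~\cite{Ho10} is a consequence of the first.

\begin{thm}\label{secondaryresult}
If $m,n\geq2$, then $\BG^m_n/\BG^m_{n.5}$ has abelianization of infinite rank. In particular, this subgroup of $\G^m_n/\G^m_{n.5}$ is not finitely generated.
\end{thm}

\begin{proof}
Closing up the first string defines a homomorphism $\BG^m_n/\BG^m_{n.5}\to\G_n/\G_{n.5}$. It is onto, because tying a knot of $\G_n$ into the first string of the trivial string link gives an element of $\BG^m_n$. The target is abelian, and it has infinite rank by Theorem~\ref{mainresult}.
\end{proof}

\section{Calculation of $\rho$-invariants}\label{calculation}

It remains to compute the signatures of the infecting knots.

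\begin{lem}\label{indepsigs}
The numbers $\rho_0(J_p)$, for $p$ an odd prime, are linearly independent over $\Q$.
\end{lem}

\begin{proof}
Let $\omega\neq1$ lie on the unit circle, and put $s=2-\omega-\bar\omega>0$. The signature of $J_p$ at $\omega$ is that of
\[
\begin{pmatrix}2s&1-\omega\\1-\bar\omega&2ps\end{pmatrix}.
\]
This matrix has positive trace and determinant $s(4ps-1)$. Its signature is therefore $0$ for $s<1/(4p)$ and $2$ for $s>1/(4p)$. Hence
\[
\rho_0(J_p)=2-\frac{2\theta_p}{\pi},
\]
where $\theta_p\in(0,\pi)$ and $\omega_p=e^{i\theta_p}$ satisfies $\omega_p+\omega_p^{-1}=(8p-1)/(4p)$.

Suppose that $\sum_qa_q\,\rho_0(J_q)=0$ is a finite relation with integer coefficients. Then $\sum_qa_q\theta_q\in\pi\Z$, so $\prod_q\omega_q^{a_q}=\pm1$. Fix an odd prime $p$, and extend the $p$-adic valuation to a valuation $\nu$ on the algebraic numbers. For any non-zero algebraic number $\omega$, we have $\nu(\omega)\neq0$ if and only if $\nu(\omega+\omega^{-1})<0$. So $\nu(\omega_q)\neq0$ exactly when $q=p$. Applying $\nu$ to the product gives $a_p\,\nu(\omega_p)=0$, and hence $a_p=0$.
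\end{proof}

\end{document}
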